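\documentclass[a4paper, oneside, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{example}[lem]{Example}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\Hm}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\coker}{coker}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lo}{\otimes^{\mathbb{L}}}
\newcommand{\sh}[1]{\langle #1\rangle}

\title[Hochschild and cyclic homology via cyclic tensor powers]{Hochschild (co)homology and cyclic homology via cyclic tensor powers with applications to higher preprojective algebras}
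\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anundsen and Sand\o y recently extended a product formula for the graded Euler characteristic of cyclic homology, and used it to determine the Hochschild (co)homology and the cyclic homology of the higher preprojective algebra $\Pi$ of $K\mathbb{A}_{2\ell-1}^{\otimes 2}$. We give short proofs of both theorems. The product formula follows by averaging the traces of rotations of a cyclic tensor power. For the second theorem, we observe that $\Pi$ is quasi-isomorphic to a truncated tensor algebra, and thus inherits the periodic resolution of $K[u]/(u^\ell)$. In each internal degree only one linear map is left, and the same traces determine its rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Complete computations of Hochschild (co)homology and cyclic homology are scarce for algebras of infinite global dimension. Etingof and Eu \cite{EE07} achieved one for the preprojective algebras of Dynkin quivers, and Anundsen and Sand\o y \cite{AS26} have carried their method over to higher preprojective algebras. The latter paper has two main theorems: a formula for the graded Euler characteristic of cyclic homology, and the computation of all three theories for $\Pi=\Pi_{2+1}(K\mathbb{A}_{2\ell-1}^{\otimes 2})$.

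Our aim is to prove both theorems more simply. To make clear what is saved, we first recall that the computation in \cite{AS26} combines
\begin{enumerate}[(A)]
\item the Euler characteristic formula, obtained from Igusa's count of orbits \cite{Igu92} by M\"obius inversion and Dirichlet convolution;
\item bounds on the degrees of the generators in the minimal bimodule resolution of $\Pi$;
\item the graded Cartan determinant of $\Pi$, found through Coxeter polynomials;
\item the stable Calabi--Yau property of $\Pi$ \cite{AO14}, the order of its Nakayama automorphism, and the resulting dualities \cite{ES09}; and
\item separate computations of $\HH^0(\Pi)$ and $\HH_0(\Pi)$.
\end{enumerate}
Our computation takes none of these as input. Its model is the following classical one.

\begin{example}\label{ex:model}
The algebra $K[u]/(u^\ell)$ has a bimodule resolution by copies of $K[u,v]/(u^\ell,v^\ell)$ whose maps alternate between $u-v$ and $(u^\ell-v^\ell)/(u-v)$. In an internal degree $w>0$, the resulting complex for Hochschild homology is a single map $K\to K$. More generally, consider a path algebra modulo all paths of length $\ell$. Then $K$ is replaced by the span of the cycles of length $w$, and the map is $t-1$ or $1+t+\dots+t^{\ell-1}$, where $t$ rotates cycles. This is how Sk\"oldberg \cite{Sko99} found the Hochschild homology of these algebras; see \cite{Loc99} and \cite{Tai00} for their cohomology and cyclic homology.
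\end{example}

\subsection{Our results}
Throughout, $K$ is a field of characteristic zero. The first theorem is \cite[Theorem 1.2]{AS26}.

\begin{thm}[See Theorem \ref{thm:euler}]\label{ithm:euler}
Let $\Lambda=\bigoplus_{i\geq0}\Lambda_i$ be a graded $K$-algebra such that every $\Lambda_i$ is finite dimensional and $\Lambda_0$ is given by a finite acyclic quiver with admissible relations. Write $\chi_{\overline{\HC}_*(\Lambda)}(x)=\sum_{k\geq1}a_kx^k$, and let $C_\Lambda(x)$ be the graded Cartan matrix. Then
\[
\prod_{k=1}^\infty(1-x^k)^{-a_k}=\prod_{s=1}^\infty\det C_\Lambda(x^s).
\]
\end{thm}

For semisimple $\Lambda_0$ this goes back to Igusa \cite{Igu92} and to Etingof and Ginzburg \cite{EG07}, who also note its connection with counting cyclic paths. We start from the same complex as Igusa, but count by averaging over the cyclic group, in the manner of Burnside and P\'olya. The only arithmetic then required is $\sum_{m\mid s}\varphi(m)=s$ for Euler's function $\varphi$.

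The second theorem is \cite[Theorem 1.8]{AS26}.

\begin{thm}[See Theorems \ref{thm:hom} and \ref{thm:cohom}]\label{ithm:main}
Let $\ell\geq2$, let $\mathbb{A}_{2\ell-1}$ be oriented symmetrically, and give $\Pi=\Pi_{2+1}(K\mathbb{A}_{2\ell-1}^{\otimes2})$ the higher preprojective grading. Let $X_2$, $Z$ and $L$ be graded vector spaces with Hilbert series
\[
h_{X_2}(x)=\sum_{i=1}^{\ell-1}x^i,\qquad h_Z(x)=\sum_{i=0}^{\ell-1}x^i,\qquad h_L(x)=2(\ell-1)^2.
\]
Then there are the following isomorphisms of graded vector spaces.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
i&\overline{\HC}_i(\Pi)&\HH_i(\Pi)&\HH^i(\Pi)\\ \hline
0&0&\Pi/\rad\Pi&Z\\
1&0&0&X_2\sh{-1}\\
2&X_2&X_2&0\\
3&0&X_2&L\sh{-1}\\
4&D(X_2)\sh{2\ell}&D(X_2)\sh{2\ell}&L\sh{-1}\\
5&0&D(X_2)\sh{2\ell}&0\\
6&0&0&D(X_2)\sh{-1}\\
7&L\sh{2\ell}&L\sh{2\ell}&D(X_2)\sh{-1}\\
8&0&L\sh{2\ell}&X_2\sh{-2\ell-1}\\ \hline
i+8\ \ (i\geq1)&\overline{\HC}_i(\Pi)\sh{2\ell}&\HH_i(\Pi)\sh{2\ell}&\HH^i(\Pi)\sh{-2\ell}
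\end{array}
\]
Moreover, $\HC_*(\Pi)$ is obtained from $\overline{\HC}_*(\Pi)$ by adding a copy of $\Pi/\rad\Pi\cong K^{(2\ell-1)^2}$ for each even $i\geq 0$.
\end{thm}

\begin{remark}
We have corrected three slips in the printed statement. The sum defining $h_{X_2}$ ends at $\ell-1$, as it does in \cite[Theorem 6.11]{AS26}. The periodicity of $\HH^*$ has shift $-2\ell$, as the duality formulas in \cite{AS26} also require. Finally, the groups listed there as $\HC_i(\Pi)$ for $i>0$ are the reduced ones.
\end{remark}

To prove Theorem \ref{ithm:main}, we run Example \ref{ex:model} with the span of the vertices replaced by $A=K\mathbb{A}_{2\ell-1}^{\otimes2}$, and the span of the arrows replaced by the shifted inverse dualizing complex $\Theta$ of $A$. The role of the cycles of length $w$ is then played by $\HH_*(A,\Theta^{\otimes_A w})$. This space turns out to be one-dimensional unless $2\ell$ divides $w$, essentially because an interval is contractible.

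The tensor algebra of $\Theta$ is Keller's Calabi--Yau completion \cite{Kel11}. Passing to a quasi-isomorphic dg algebra and resolving it relative to $A$ is also how Chan, Darp\"o, Iyama and Marczinzik \cite{CDIM} prove periodicity of trivial extensions, and truncated derived tensor algebras occur in $K$-theory in \cite{LM12}. The reduction to a single tensor factor is a derived form of the Segre product description used in \cite{AS26}.

The plan of the paper is the following. Section \ref{sec:prelim} states the standard facts that we use, and Section \ref{sec:euler} proves a trace formula and Theorem \ref{ithm:euler}. Section \ref{sec:trunc} constructs the resolution, Section \ref{sec:lin} computes the spaces and maps that it produces, and Section \ref{sec:comp} reads off Theorem \ref{ithm:main}.

\subsection{Conventions and notation}
From now on internal degree is called \emph{weight}, and \emph{degree} means homological degree. The shift $\sh{j}$ raises weights by $j$, and $[j]$ raises degrees by $j$. We follow the Koszul sign rule, compose paths from left to right, and put $D=\Hom_K(-,K)$. The weight $w$ parts of $\HH_i$ and $\HH^i$ are written $\HH_{i,w}$ and $\HH^{i,w}$; a cochain has weight $w$ if it raises weights by $w$.

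\section{Preliminaries}\label{sec:prelim}
In this section, we fix notation and recall two facts about cyclic homology and two about quivers of type $\mathbb{A}$.

\subsection{Cyclic tensor powers}
Let $S=K^r$, with primitive idempotents $e_1,\dots,e_r$. Let $W$ be an $S$-bimodule that is graded by degree and by non-negative weight, and is finite dimensional in each weight. For $k\geq1$, its $k$th \emph{cyclic tensor power} is
\[
W^{(k)}=\bigoplus_i e_iW^{\otimes_Sk}e_i.
\]
The \emph{rotation} $t$ of $W^{(k)}$ moves the first tensor factor to the end, with the Koszul sign, and satisfies $t^k=1$. Choose a homogeneous basis of each $e_iWe_j$, and regard its elements as letters leading from $i$ to $j$. Then the closed words of length $k$ form a basis of $W^{(k)}$. Let $E_W(x)$ be the matrix whose $(i,j)$ entry is the sum of $(-1)^{\deg y}x^{\operatorname{wt}y}$ over the letters $y$ from $i$ to $j$.

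The \emph{supertrace} of an endomorphism $f$ preserving both gradings is $\str(f)=\sum_{i,w}(-1)^i\tr(f_{i,w})x^w$, where $f_{i,w}$ is its component in degree $i$ and weight $w$. The graded Euler characteristic $\chi$ is the supertrace of the identity. A chain map has the same supertrace as the map it induces on homology.

\subsection{Cyclic homology}
Let $\Lambda=\bigoplus_{w\geq0}\Lambda_w$ be a graded algebra. Its reduced cyclic homology $\overline{\HC}_*(\Lambda)=\HC_*(\Lambda)/\HC_*(\Lambda_0)$ is the part of $\HC_*(\Lambda)$ of positive weight. For $w>0$, \cite[Theorem 4.1.13]{Lod} gives exact sequences
\begin{equation}\label{eq:SBI}
0\to\HC_{i-1,w}(\Lambda)\to\HH_{i,w}(\Lambda)\to\HC_{i,w}(\Lambda)\to0.
\end{equation}

Suppose that $\Lambda=S\oplus R$, where $S=K^r$ is a subalgebra of $\Lambda_0$ and $R$ is a homogeneous ideal. Then cyclic homology is computed by the Connes complex of $R$ over $S$:
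\begin{equation}\label{eq:connes}
\HC_i(\Lambda)\cong\HC_i(S)\oplus\Hm_{i+1}\Bigl(\,\bigoplus_{k\geq1}R[1]^{(k)}/(1-t)\Bigr),
\end{equation}
with the Hochschild boundary as differential; see \cite[Corollary 1.2]{Igu92}. Indeed, $S$ is separable, so one may use the normalized $(b,B)$-bicomplex relative to $S$. Apart from copies of $S$, this is the cyclic bicomplex of $R$ over $S$, whose rows resolve the coinvariants; cf.\ \cite[1.2.13, 2.2.16, 2.1.5]{Lod}. The graded Cartan matrix of $\Lambda$ is given by $C_\Lambda(x)_{ij}=\sum_w\dim(e_i\Lambda_we_j)x^w$.

\subsection{Higher preprojective algebras}
Let $n=2\ell-1$ with $\ell\geq2$, and let $Q$ be an orientation of $\mathbb{A}_n$ that is stable under $i\mapsto n+1-i$. Put $B=KQ$ and $A=B\otimes_KB$.

Let $(\Lambda,d)$ be $(B,1)$ or $(A,2)$, let $F$ be the minimal projective bimodule resolution of $\Lambda$, and set $\Theta_\Lambda=\Hom_{\Lambda^e}(F,\Lambda^e)[d]$. This is a complex of finitely generated projective bimodules in degrees $0,\dots,d$. Write $\Theta_\Lambda^w$ for its $w$th tensor power over $\Lambda$, so that $\Theta_A^w\cong\Theta_B^w\otimes_K\Theta_B^w$. In the derived category $\D(\Lambda^e)$, the complex $\Theta_\Lambda$ is the tensor inverse of $D\Lambda[-d]$, which gives a meaning to $\Theta_\Lambda^w$ for $w<0$. The definition yields Van den Bergh's isomorphism \cite{VdB98}
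\begin{equation}\label{eq:vdb}
\HH^i(\Lambda,M)\cong\HH_{d-i}(\Lambda,M\otimes_\Lambda\Theta_\Lambda),
\end{equation}
naturally in $M\in\D(\Lambda^e)$. Since $\Hm_0(\Theta_\Lambda)\cong\Ext^d_\Lambda(D\Lambda,\Lambda)$, the higher preprojective algebra is
\[
\Pi_{d+1}(\Lambda)=T_\Lambda\Ext^d_\Lambda(D\Lambda,\Lambda)\cong\bigoplus_{w\geq0}\Hm_0(\Theta_\Lambda^w),
\]
graded by $w$. We need the following classical properties of $B$.
\begin{enumerate}[(Q1)]
\item The complex $\Theta_B^j$ has homology only in degree $0$ for $0\leq j<\ell$, and $\Hm_0(\Theta_B^\ell)=0$. This expresses that all $\tau$-orbits in the Auslander--Reiten quiver of $B$ have length $\ell$; see \cite[Proposition 3.2]{HI11}.
\item We have $\Theta_B^{2\ell}\cong B[2]$ in $\D(B^e)$. This is the relation $\tau^{-(n+1)}\cong[2]$; see \cite[Theorem 4.1]{MY01} or \cite[Propositions 3.1 and 4.3]{HI11}.
\end{enumerate}

\section{A trace formula and the graded Euler characteristic}\label{sec:euler}
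In this section, we prove Theorem \ref{ithm:euler}. We begin with the familiar formula for the trace of a cyclic permutation, which will be used for both theorems.

\begin{lem}\label{lem:trace}
If $g=\gcd(j,k)$, then $\str(t^j\mid W^{(k)})=\tr\bigl(E_W(x^{k/g})^g\bigr)$.
\end{lem}
\begin{proof}
Assume that $0\leq j<k$, and write $k=gm$ and $j=gs$. Up to sign, $t^j$ permutes the closed words of length $k$, and it fixes exactly the powers $y^m$ of the closed words $y$ of length $g$. On such a power it moves $y^s$ past $y^{m-s}$, so the contribution of $y^m$ to the supertrace is
\[
(-1)^{(m+s(m-s))\deg y}\,x^{m\operatorname{wt}y}.
\]
As $m$ and $s$ are not both even, $m+s(m-s)$ is odd. The sum over all $y$ is therefore $\tr(E_W(x^m)^g)$.
\end{proof}

\begin{thm}\label{thm:euler}
Let $\Lambda$ be as in Theorem \ref{ithm:euler}, and write $\chi(x)=\chi_{\overline{\HC}_*(\Lambda)}(x)=\sum_{k\geq1} a_kx^k$. Then $\prod_{k\geq1}(1-x^k)^{-a_k}=\prod_{s\geq1}\det C_\Lambda(x^s)$.
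\end{thm}
\begin{proof}
Let $S$ be spanned by the $r$ vertices of $\Lambda_0$, and put $R=\rad\Lambda_0\oplus\Lambda_{>0}$ and $W=R[1]$. Thus $E_W=I-C_\Lambda$. The quiver of $\Lambda_0$ is acyclic, so $C_\Lambda(0)$ is unipotent and every closed word of length $k$ has weight at least $k/r$. Hence the complex in \eqref{eq:connes} vanishes in weight zero and is finite dimensional in each weight, its homology is $\overline{\HC}_*(\Lambda)[1]$, and the sums below converge in $\mathbb{Q}[[x]]$.

The dimension of the coinvariants of a finite group is the average of its traces, and $\mathbb{Z}/k$ has $\varphi(m)$ elements of order $m$ for each $m\mid k$. By Lemma \ref{lem:trace} and the identity $\tr\log=\log\det$,
\begin{align*}
\chi(x)&=-\sum_{k\geq1}\frac1k\sum_{j=0}^{k-1}\str(t^j\mid W^{(k)})
=-\sum_{m,g\geq1}\frac{\varphi(m)}{mg}\tr\bigl((I-C_\Lambda(x^m))^g\bigr)\\
&=\sum_{m\geq1}\frac{\varphi(m)}{m}\log\det C_\Lambda(x^m).
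\end{align*}
Consequently,
\[
\log\prod_{k\geq1}(1-x^k)^{-a_k}=\sum_{j\geq1}\frac{\chi(x^j)}{j}
=\sum_{s\geq1}\Bigl(\frac1s\sum_{m\mid s}\varphi(m)\Bigr)\log\det C_\Lambda(x^s),
\]
and the expression in parentheses equals $1$.
\end{proof}

\section{On truncated tensor algebras and bimodule resolutions}\label{sec:trunc}
In this section, we transfer Example \ref{ex:model} to $\Pi=\Pi_{2+1}(A)$. Write $\Theta=\Theta_A$ and consider the dg algebra
\[
T=T_A\Theta/(\Theta^\ell)=A\oplus\Theta\oplus\dots\oplus\Theta^{\ell-1},
\]
with $\Theta$ in weight $1$. By (Q1) and the K\"unneth formula, $\Hm_0(T)=\Pi$ and the projection $T\to\Pi$ is a quasi-isomorphism. Thus $T$ and $\Pi$ have the same Hochschild homology and cohomology in each weight.

\subsection{The resolution}
For $q\geq0$ put $c_{2q}=q\ell$ and $c_{2q+1}=q\ell+1$, and let
\[
P_p=T\otimes_A\Theta^{c_p}\otimes_AT\qquad(p\geq0).
\]
Let $u$ denote the operation of multiplying the first factor of the middle term into the left copy of $T$. Similarly, let $v$ multiply its last factor into the right copy. No factors are permuted, so these are morphisms of dg $T$-bimodules. Define $\partial\colon P_{p+1}\to P_p$ by
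\[
\partial=u-v\quad\text{for even }p,\qquad\partial=\sum_{a+b=\ell-1}u^av^b\quad\text{for odd }p.
\]

\begin{lem}\label{lem:res}
With multiplication as its last map, the sequence $\cdots\to P_1\to P_0\to T\to0$ is exact.
\end{lem}
\begin{proof}
If $A$ and $\Theta$ are both replaced by $K$, this is the resolution of $K[u]/(u^\ell)$ in Example \ref{ex:model}. In general, every summand $\Theta^a\otimes_A\Theta^{c_p}\otimes_A\Theta^b$ of weight $w$ is a copy of $\Theta^w$, and $u$ and $v$ only change the label $(a,b)$. So the weight $w$ part of our sequence is the tensor product over $K$ of $\Theta^w$ with the weight $w$ part of that resolution.
\end{proof}

Hence $T$ is quasi-isomorphic to the total complex of $P_\bullet$, which is filtered with subquotients $P_p[p]$. Since $T$ is a bounded complex of projective $A$-modules on either side, we have
\begin{equation}\label{eq:adj}
P_p\Lo_{T^e}T\cong\Theta^{c_p}\Lo_{A^e}T,\qquad
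\RHom_{T^e}(P_p,T)\cong\RHom_{A^e}(\Theta^{c_p},T).
\end{equation}

\subsection{Hochschild homology in a fixed weight}
Put $U_w=\HH_*(A,\Theta^w)$. For $w\geq1$ the complex $\Theta^w$ consists of projective bimodules, so $U_w$ is the homology of $V_w=\Theta^w\otimes_{A^e}A$. Moving the first factor to the end defines a rotation $t$ of $V_w$, and hence of $U_w$. For $w\in\mathbb{Z}$, set
\[
(\rho(w),\delta_w)=
\begin{cases}
(2q,\ t-1)&\text{if }q\ell<w<(q+1)\ell,\\
(2q-1,\ 1+t+\dots+t^{\ell-1})&\text{if }w=q\ell.
\end{cases}
\]

\begin{prop}\label{prop:cone}
For $w\geq1$ we have
\[
\HH_{*,w}(\Pi)\cong\coker(\delta_w\mid U_w)[\rho(w)]\oplus\ker(\delta_w\mid U_w)[\rho(w)+1].
\]
\end{prop}
\begin{proof}
By \eqref{eq:adj}, the weight $w$ part of $P_p\Lo_{T^e}T$ vanishes unless $0\leq w-c_p<\ell$, that is, unless $p$ is $\rho(w)$ or $\rho(w)+1$. In these two cases it agrees with the underived tensor product, which is identified with $V_w$ by $(1\otimes y\otimes1)\otimes z\mapsto y\otimes z$. Under this identification $u$ becomes $t$ and $v$ becomes the identity. Thus $\HH_{*,w}(\Pi)$ is the homology of the cone of $\delta_w\colon V_w\to V_w$, shifted by $\rho(w)$.
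\end{proof}

\section{The linear algebra of the rotation}\label{sec:lin}
In this section, we determine first the spaces $U_w$ and then the action of $t$ on them. The first step extends the description of the centralizer of $B$ in $\Pi_2(B)$ found in \cite[Proposition 6.6]{AS26}.

\begin{prop}\label{prop:U}
For $k\in\mathbb{Z}$, we have $U_{2k\ell}\cong K^{n^2}[4k]$, and $U_w\cong K[4k+2]$ whenever $2k\ell<w<2(k+1)\ell$.
\end{prop}
\begin{proof}
Put $U'_w=\HH_*(B,\Theta_B^w)$. Then $U_w\cong U'_w\otimes_KU'_w$ by the K\"unneth formula, and $U'_{w+2\ell}\cong U'_w[2]$ by (Q2). As $Q$ is acyclic, $U'_0=K^n$. It remains to show that $U'_w\cong K[1]$ for $0<w<2\ell$.

Recall that $\Gamma=\Pi_2(B)$ is given by the double of $Q$, with the new arrows in weight $1$; see \cite{Rin98}. After changing the signs of some new arrows, its relations say that a step to the left commutes with a step to the right, where a path leaving $\{1,\dots,n\}$ counts as zero. So all paths from $i$ with $a$ left steps and $b$ right steps are equal, they are non-zero exactly when $i-a\geq1$ and $i+b\leq n$, and the non-zero classes form a basis.

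Fix $0\leq j<\ell$, and let $J$ be the non-empty interval $\{j+1,\dots,n-j\}$. A cycle crosses each edge equally often in both directions, so its weight is half its length. Hence $e_i\Gamma_je_i$ is spanned by the class $z_i$ of the cycles of length $2j$ at $i$, which is non-zero exactly when $i\in J$. Likewise, for an arrow $\alpha\colon i\to i'$ of $Q$, the space $e_i\Gamma_je_{i'}$ is spanned by $z_i\alpha=\alpha z_{i'}$, which is non-zero exactly when $i,i'\in J$. The standard bimodule resolution of $B$ computes $\HH^*(B,\Gamma_j)$ as the cohomology of
\[
\bigoplus_ie_i\Gamma_je_i\longrightarrow\bigoplus_{\alpha\colon i\to i'}e_i\Gamma_je_{i'},
\qquad(y_i)\longmapsto(\alpha y_{i'}-y_i\alpha).
\]
In the above bases, this is the simplicial cochain complex of the interval $J$. Its cohomology is $K$, in degree $0$. By (Q1) and \eqref{eq:vdb}, we obtain $U'_w\cong K[1]$ for $1\leq w\leq\ell$.

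Finally, $D(\Theta_B^w)\cong\RHom_B(\Theta_B^w,DB)\cong\Theta_B^{-w-1}[1]$, so \eqref{eq:vdb} gives
\[
D\HH_i(B,\Theta_B^w)\cong\HH^i(B,D(\Theta_B^w))\cong\HH_{-i}(B,\Theta_B^{-w}).
\]
Therefore $U'_{2\ell-w}\cong D(U'_w)[2]\cong K[1]$ for $1\leq w\leq\ell$.
\end{proof}

\begin{prop}\label{prop:t}
Let $w\geq1$. If $2\ell\nmid w$, then $t$ is the identity on $U_w$. If $2\ell\mid w$, then the kernel of $1+t+\dots+t^{\ell-1}$ on $U_w$ has dimension $2(\ell-1)^2$.
\end{prop}
\begin{proof}
Let $S$ be spanned by the vertices of $A$. Forgetting the differential, we may write the projective bimodule $\Theta$ as $A\otimes_SY\otimes_SA$ for a graded $S$-bimodule $Y$. Then $V_w=(Y\otimes_SA)^{(w)}$, compatibly with $t$. Lemma \ref{lem:trace} at $x=1$ shows that $\str(t^j\mid V_w)=\str(1\mid V_g)$ for $g=\gcd(j,w)$. By Proposition \ref{prop:U}, all homology lies in even degrees, and
\[
\tr(t^j\mid U_w)=\dim U_g=
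\begin{cases}n^2&\text{if }2\ell\mid g,\\ 1&\text{otherwise.}\end{cases}
\]
If $2\ell\nmid w$, then $U_w$ is a line on which $t$ has trace $1$. If $2\ell\mid w$, we use $n^2=1+(n-1)2\ell$ to recognize the character of
\[
K\oplus\bigl(K[t]/(t^{2\ell}-1)\bigr)^{\oplus(n-1)},
\]
where $t$ acts trivially on $K$. The polynomial $1+t+\dots+t^{\ell-1}$ acts invertibly on $K$. It divides $t^{2\ell}-1$, so its kernel on each of the other $2(\ell-1)$ summands has dimension $\ell-1$.
\end{proof}

\section{Reading off $\HC_*\Pi$, $\HH_*\Pi$ and $\HH^*\Pi$}\label{sec:comp}
In this section, we prove Theorem \ref{ithm:main} one weight at a time.

\subsection{Hochschild and cyclic homology}
In weight zero we have $\HH_*(A)=U_0\cong\Pi/\rad\Pi$. Also, the quiver of $A$ is acyclic, so \eqref{eq:connes} shows that $\HC_*(A)$ is one copy of this space in each even degree $i\geq0$. The positive weights are given by the next result.

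\begin{thm}\label{thm:hom}
For $w\geq1$, the space $\HH_{i,w}(\Pi)$ has the dimension shown below in each of the two listed degrees, and vanishes otherwise. Here $k\geq0$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c}
\text{weight}&\text{degrees }i&\text{dimension}\\ \hline
2k\ell<w<(2k+1)\ell&8k+2,\ 8k+3&1\\
w=(2k+1)\ell&8k+3,\ 8k+4&0\\
(2k+1)\ell<w<(2k+2)\ell&8k+4,\ 8k+5&1\\
w=(2k+2)\ell&8k+7,\ 8k+8&2(\ell-1)^2
\end{array}
\]
The space $\HC_{i,w}(\Pi)$ has the same dimension in the lower of the two degrees, and vanishes otherwise.
\end{thm}
\begin{proof}
In the four rows, $\rho(w)$ equals $4k$, $4k+1$, $4k+2$ and $4k+3$. By Propositions \ref{prop:U} and \ref{prop:t}, in the first three rows $U_w\cong K[4k+2]$ and $\delta_w$ is $0$, $\ell$ and $0$, respectively. In the last row $U_w$ lies in degree $4k+4$, and the kernel and cokernel of $\delta_w$ have dimension $2(\ell-1)^2$. Proposition \ref{prop:cone} now gives the table, and \eqref{eq:SBI} gives the last claim.
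\end{proof}

The three non-zero rows are the spaces $X_2$, $D(X_2)\sh{2\ell}$ and $L\sh{2\ell}$, each shifted by $\sh{2k\ell}$. This proves the homological part of Theorem \ref{ithm:main}.

\subsection{Hochschild cohomology}
Cohomology is governed by the same maps $\delta_w$. The following duality is of the kind obtained in \cite{ES09, AS26} from the stable Calabi--Yau property; here it comes directly from the resolution.

\begin{prop}\label{prop:dual}
Let $w\leq\ell-2$. For all sufficiently large $k$ and all $i\in\mathbb{Z}$,
\[
\HH^{i,w}(\Pi)\cong\HH_{8k+3-i,\,w'}(\Pi),\qquad\text{where }w'=w+1+2k\ell.
\]
\end{prop}
\begin{proof}
By \eqref{eq:adj}, the term $P_p$ contributes to cohomology in weight $w$ only if $0\leq c_p+w<\ell$. This leaves $p=-\rho(w+1)$ and $p+1$. Thus $\HH^{*,w}(\Pi)$ consists of the kernel and the cokernel of
\[
\partial^*\colon\Ext^j_{A^e}(\Theta^{c_p},\Theta^{c_p+w})\to\Ext^j_{A^e}(\Theta^{c_{p+1}},\Theta^{c_{p+1}+w})\qquad(j\in\mathbb{Z}),
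\]
placed in cohomological degrees $p+j$ and $p+1+j$. Here a monomial $u^av^b$ in $\partial$ sends $f$ to $1^a\otimes f\otimes1^b$, where $1^a$ is the identity of $\Theta^a$.

Let $N=2k\ell\geq c_{p+1}$. By (Q2) we have $\Theta^N\cong A[4k]$, so \eqref{eq:vdb} gives a natural isomorphism
\[
\Hom_{\D(A^e)}(\Theta^N,M)\cong\HH_{4k+2}(A,M\otimes_A\Theta).
\]
By the Yoneda lemma, it has the form $f\mapsto(f\otimes1)_*\omega$ for some $\omega\in U_{N+1}$. Since $\Theta$ is invertible, it follows that for $0\leq c\leq N$ the map
\[
\Phi\colon\Ext^j_{A^e}(\Theta^c,\Theta^{c+w})\to\HH_{4k+2-j}(A,\Theta^{w'}),\qquad
f\mapsto(f\otimes1^{N+1-c})_*\omega
\]
is bijective. In particular only even $j$ occur, so moving $f$ past tensor factors creates no signs. Now $t\omega=\omega$ by Proposition \ref{prop:t}, and the rotation $\HH_*(A,\Theta\otimes_AM)\cong\HH_*(A,M\otimes_A\Theta)$ is natural in $M\in\D(A^e)$. Hence
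\[
\Phi(1^a\otimes f\otimes1^b)=t^{-a}(f\otimes1^{N+1-c})_*t^a\omega=t^{-a}\Phi(f).
\]
So $\Phi$ turns $\partial^*$ into $t^{-1}-1$ or $1+t^{-1}+\dots+t^{1-\ell}$, which is $\delta_{w'}$ up to an invertible factor. Finally, $\rho(w')=4k-p$. Proposition \ref{prop:cone} therefore places the same kernel and cokernel in $\HH_{*,w'}(\Pi)$, in degrees $8k+3-(p+j)$ and $8k+3-(p+1+j)$.
\end{proof}

\begin{thm}\label{thm:cohom}
The Hochschild cohomology of $\Pi$ is the direct sum of one copy of $K\sh{\ell-1}$ in $\HH^0$ and, for each $m\geq0$, one copy of
\[
\begin{array}{ll}
X_2\sh{-2m\ell-1}&\text{in each of }\HH^{8m}\text{ and }\HH^{8m+1},\\
L\sh{-2m\ell-1}&\text{in each of }\HH^{8m+3}\text{ and }\HH^{8m+4},\\
D(X_2)\sh{-2m\ell-1}&\text{in each of }\HH^{8m+6}\text{ and }\HH^{8m+7}.
\end{array}
\]
\end{thm}
\begin{proof}
By \eqref{eq:adj}, there is no cohomology in weights $w\geq\ell$. In weight $\ell-1$ only $P_0$ contributes, and it gives $\HH^*(A,\Theta^{\ell-1})$. By \eqref{eq:vdb} and Proposition \ref{prop:U}, this is $K$ in degree $0$.

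For $w\leq\ell-2$, Proposition \ref{prop:dual} says that $\dim\HH^{i,w}(\Pi)$ is the entry for weight $w+1$ and degree $3-i$ in the table of Theorem \ref{thm:hom}, extended to all $k\in\mathbb{Z}$. The three families come from the first row with $k=-m$, the fourth row with $k=-m-1$, and the third row with $k=-m-1$.
\end{proof}

Since $X_2\sh{-1}\oplus K\sh{\ell-1}\cong Z$, this completes the proof of Theorem \ref{ithm:main}.

\end{document}
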